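\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand\B{{\mathcal B}}
\newcommand\K{\mathbb{K}}
\newcommand\nil{\mathfrak{n}}
\newcommand\ev{\mathbf{e}}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\veps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\xb{\overline{x}}
\newcommand\yb{\overline{y}}
\newcommand\tp{{}^t\!}
\newcommand\pair[2]{\langle #1,#2\rangle}

\begin{document}

\title{Tropical $R$ for $D^{(1)}_n$ and Polygon Recutting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kuniba, Okado, Takagi and Yamada
on the existence, uniqueness and subtraction-free form of the
tropical $R$ for $D^{(1)}_n$.
A pair of elements of the geometric crystal determines
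a triangle on the isotropic cone, and the tropical $R$ reflects
one of its vertices.
The defining matrix equation follows from this description and
the triangularity of two of its coefficients.
The Yang-Baxter equation and the commutativity with
geometric Kashiwara operators are derived as well.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of
Kuniba, Okado, Takagi and Yamada \cite{KOTY1}.
They introduced a geometric crystal \cite{BK} $\B$ of type $D^{(1)}_n$, and
attached to each $x\in\B$ a level $\ell(x)$ and a
$2n$ by $2n$ matrix $M(x,z)$ depending on a spectral parameter $z$.
Their theorem says that the system
\begin{equation}\label{eq:main}
M(x,z)M(y,z)=M(x',z)M(y',z),\qquad
\ell(x')=\ell(y),\quad \ell(y')=\ell(x)
\end{equation}
has a unique solution $(x',y')=R(x,y)$, and that $R$ is a
birational map given by an explicit subtraction-free formula.
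The map $R$ is called the tropical $R$.

Let us explain the idea with an elementary construction.
Given a triangle $p_0p_1p_2$, reflect $p_1$ in the perpendicular
bisector of $p_0p_2$. This exchanges the lengths of the two sides
at $p_1$, and is known as Adler's \emph{recutting} \cite{A1,A2}.
If the vertices are isotropic vectors for a symmetric
bilinear form, the new vertex is
\begin{equation}\label{eq:recut}
p_1'=p_1+\frac{\pair{p_0}{p_1}-\pair{p_1}{p_2}}{\pair{p_0}{p_2}}\,(p_0-p_2).
\end{equation}
Now $A(x)=M(x,0)$ is a lower triangular orthogonal matrix, the
first unit vector $\ev_1$ is isotropic, and a generic isotropic vector
equals $A(x)\ev_1$ for exactly one $x$.
So the pair $(x,y)$ is encoded in the triangle
\begin{equation}\label{eq:triangle}
p_0=\ev_1,\qquad p_1=A(x)\ev_1,\qquad p_2=A(x)A(y)\ev_1,
\end{equation}
and we may \emph{define} $(x',y')$ as the pair encoded in $p_0p_1'p_2$.
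An identity among rank one matrices shows that the two sides of
(\ref{eq:main}) then differ by a factor independent of $z$.
The coefficient of $z^0$ forces this factor to be lower triangular, and
the coefficient of $z^2$ forces it to be upper unitriangular.
Hence it is the identity.
The explicit formula results from writing out (\ref{eq:recut}) in coordinates.

The proof in \cite{KOTY1} starts instead from the explicit formula and
verifies (\ref{eq:main}) at three values of $z$.
The case $z=0$ is done entry by entry, in an appendix of fifteen lemmas.
The other two cases use in addition the inversion relation, obtained by
substituting the formula into itself. None of these verifications is needed here.
We know of no other proof in the literature.
The bilinearization in \cite{KOTY2} and the folding to other affine types in
\cite{KNO} both take the tropical $R$ of \cite{KOTY1} as their input.

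Several of our ingredients are known.
{}From \cite{KOTY1} we borrow the symmetries of $M(x,z)$, its rank one
degeneration, the uniqueness argument and its consequences,
and the identities among the functions $V_i,W_i$ below.
Lemma \ref{lem:recut} is a form of the permutability identity in
the theory of isothermic surfaces \cite{B,BHRS}.
Lax representations of recutting go back to \cite{A1,A2} (see also \cite{V}),
and planar recutting is related to geometric $R$-matrices in \cite{I}.
For a treatment of type $A$ by linear algebra, see \cite{F}.
What we add is the identification of the $D^{(1)}_n$ tropical $R$
with a recutting, and the use of the coefficient of $z^2$ to
dispose of the equation at $z=0$.
Every statement we use is proved below.

Section \ref{sec:B} fixes the notation for $\B$.
Section \ref{sec:M} relates $M(x,z)$ and its products to isotropic vectors.
The theorem is stated and proved in section \ref{sec:R}.
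Appendix \ref{sec:app} checks that our closed formula for $M(x,z)$
agrees with the recursive definition in \cite{KOTY1}.

We keep the word ``tropical'' in the sense of \cite{KOTY1}.
The same map is now often called the geometric or birational $R$-matrix.

\section{Geometric $D^{(1)}_n$-crystal}\label{sec:B}

\subsection{The set $\B$}
Let $n\ge4$ and let $\K$ be a field of characteristic $0$.
We denote by $\B$ the set of
$x=(x_1,\ldots,x_n,\xb_{n-1},\ldots,\xb_1)\in(\K^\times)^{2n-1}$.
The \emph{level} $\ell(x)$ is the product of all the coordinates.
Let $x^\dagger$ be the sequence $x$ read backwards, and let
$x^\sigma$ be obtained from $x$ by exchanging $x_1$ and $\xb_1$.

For $1\le i\le n-2$ put $\xi=(x_{i+1}+c\xb_{i+1})/(x_{i+1}+\xb_{i+1})$ and
\begin{gather*}
\veps_i(x)=\xb_i\Bigl(1+\frac{x_{i+1}}{\xb_{i+1}}\Bigr),\qquad
\vphi_i(x)=x_i\Bigl(1+\frac{\xb_{i+1}}{x_{i+1}}\Bigr),\\
e_i^c(x)=(\ldots,c\xi^{-1}x_i,c^{-1}\xi x_{i+1},\ldots,
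\xi\xb_{i+1},\xi^{-1}\xb_i,\ldots).
\end{gather*}
For the remaining indices put
\begin{align*}
\veps_{n-1}(x)&=x_n\xb_{n-1},&\vphi_{n-1}(x)&=x_{n-1},&
e^c_{n-1}(x)&=(\ldots,cx_{n-1},c^{-1}x_n,\ldots),\\
\veps_n(x)&=\xb_{n-1},&\vphi_n(x)&=x_{n-1}x_n,&
e^c_n(x)&=(\ldots,cx_n,c^{-1}\xb_{n-1},\ldots),\\
\veps_0(x)&=\veps_1(x^\sigma),&\vphi_0(x)&=\vphi_1(x^\sigma),&
e_0^c(x)&=(e_1^c(x^\sigma))^\sigma.
\end{align*}
The rational maps $e_i^c$ are the \emph{geometric Kashiwara operators}.
They preserve the level.

\subsection{Product}
On $\B\times\B$ one sets $e_i^c(x,y)=(e_i^{c_1}(x),e_i^{c_2}(y))$ and
\begin{gather*}
c_1=\frac{c\vphi_i(x)+\veps_i(y)}{\vphi_i(x)+\veps_i(y)},\qquad c_2=\frac{c}{c_1},\\
\veps_i(x,y)=\veps_i(x)\Bigl(1+\frac{\veps_i(y)}{\vphi_i(x)}\Bigr),\qquad
\vphi_i(x,y)=\vphi_i(y)\Bigl(1+\frac{\vphi_i(x)}{\veps_i(y)}\Bigr).
\end{gather*}
For a function $F=F(x,y)$ we write $F^\sigma=F(x^\sigma,y^\sigma)$ and
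$F^*=F(y^\dagger,x^\dagger)$. Thus $*$ acts by
$x_i\leftrightarrow\yb_i$, $\xb_i\leftrightarrow y_i$ $(i\le n-1)$,
$x_n\leftrightarrow y_n$, and it commutes with $\sigma$.

\section{Realization by isotropic vectors}\label{sec:M}

\subsection{Matrix $M(x,z)$}
For $1\le j\le 2n$ write $\ol{j}=2n+1-j$.
Put $j^\dagger=j$ if $j=n,\ol{n}$, and $j^\dagger=\ol{j}$ otherwise.
We write $i\prec j$ when $i<j$ and $(i,j)\ne(n,\ol{n})$.
The unit vectors of $\K^{2n}$ are $\ev_j$, the matrix units are $E_{ij}$,
and $E$ is the identity matrix.

Let $x\in\B$ and $\ell=\ell(x)$.
Define column vectors $u=u(x)$ and $v=v(x)$ by
\begin{align*}
u_1&=x_1/\xb_1,& v_{\ol{1}}&=\xb_1/x_1,\\
u_i&=x_1\cdots x_{i-1}(1+x_i/\xb_i),&
v_{\ol{i}}&=\xb_1\cdots\xb_{i-1}(1+\xb_i/x_i)&&(2\le i\le n-1),\\
u_n&=x_1\cdots x_{n-1}x_n,& v_n&=\xb_1\cdots\xb_{n-1}x_n,\\
u_{\ol{n}}&=x_1\cdots x_{n-1},& v_{\ol{n}}&=\xb_1\cdots\xb_{n-1},\\
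u_{\ol{i}}&=\ell/(\xb_1\cdots\xb_{i-1}),&
v_i&=\ell/(x_1\cdots x_{i-1})&&(1\le i\le n-1),
\end{align*}
so that $v_j(x)=u_{j^\dagger}(x^\dagger)$.
Let $A=A(x)$ be the lower triangular matrix with diagonal
\[
(x_1/\xb_1,\ldots,x_{n-1}/\xb_{n-1},\,x_n,\,1/x_n,\,
\xb_{n-1}/x_{n-1},\ldots,\xb_1/x_1),
\]
with $A_{ij}=u_iv_j/\ell$ for $j\prec i$, and with $A_{\ol{n}n}=0$.
Its first column is $u$ and its last row is $\tp v$.
The matrix of \cite{KOTY1} is (see appendix \ref{sec:app})
\begin{equation}\label{eq:M}
M(x,z)=(1-\ell z)(A-zH)+z\,u\,\tp v,\qquad H=E_{1\ol{1}}.
\end{equation}

The list above gives
\begin{equation}\label{eq:diag}
u_nv_{\ol{n}}=u_{\ol{n}}v_n=\ell,\qquad
\frac{u_jv_j}{\ell}-A_{jj}=
\begin{cases}
0&\text{for }j=1,n,\ol{n},\ol{1},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
Denoting by $\nil$ the span of the $E_{ij}$ with $i\prec j$, we therefore have
\begin{equation}\label{eq:K}
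u\,\tp v-\ell A\in\ell K+\nil,\qquad
K=E_{n\ol{n}}+E_{\ol{n}n}+\sum_{j\ne1,n,\ol{n},\ol{1}}E_{jj}.
\end{equation}
The products $K\nil$, $\nil K$ and $\nil\nil$ are contained in $\nil$.

The words \emph{isotropic} and \emph{orthogonal} will refer to the form
\[
\pair{a}{b}=\sum_{i=1}^n(-1)^{i-1}(a_ib_{\ol{i}}+a_{\ol{i}}b_i).
\]
For $w\in\K^{2n}$ define $q_0(w)=0$ and
$q_i(w)=w_iw_{\ol{i}}-q_{i-1}(w)$ $(1\le i\le n)$.
Then $w$ is isotropic if and only if $q_{n-1}(w)=w_nw_{\ol{n}}$.
We call an isotropic vector $w$ \emph{admissible} if
$q_1(w),\ldots,q_{n-1}(w)$ and $w_n,\ldots,w_{2n}$ are all nonzero.

\begin{lemma}\label{lem:u}
The map $x\mapsto w=u(x)$ is a bijection from $\B$ onto the set of
admissible vectors. Its inverse is given by
\begin{equation}\label{eq:inverse}
\begin{gathered}
\xb_i=\frac{w_{\ol{i}}}{w_{\ol{i+1}}}\quad(1\le i\le n-2),\qquad
\xb_{n-1}=\frac{w_{\ol{n-1}}}{w_n},\qquad x_n=\frac{w_n}{w_{\ol{n}}},\\
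\frac{x_1}{\xb_1}=w_1,\qquad
\frac{x_i}{\xb_i}=\frac{q_i(w)}{q_{i-1}(w)}\quad(2\le i\le n-1),
\end{gathered}
\end{equation}
and $\ell(x)=\pair{\ev_1}{w}$.
\end{lemma}

\begin{proof}
Induction on $i$ gives
\begin{equation}\label{eq:q}
q_i(u(x))=\ell(x)\,\frac{x_1\cdots x_i}{\xb_1\cdots\xb_i}\qquad(1\le i\le n-1),
\end{equation}
which equals $u_nu_{\ol{n}}$ for $i=n-1$.
So $u(x)$ is admissible and satisfies (\ref{eq:inverse}).
Conversely, let $w$ be admissible and define $x$ by (\ref{eq:inverse}).
Telescoping yields $\xb_1\cdots\xb_{n-1}=w_{\ol{1}}/w_n$ and
$x_1\cdots x_{n-1}=q_{n-1}(w)/w_n=w_{\ol{n}}$, whence $\ell(x)=w_{\ol{1}}$.
Thus $u(x)$ and $w$ have the same last $n+1$ entries and the same $q_i$.
These data determine the other entries.
\end{proof}

\begin{lemma}\label{lem:orth}
$A(x)$ is orthogonal.
\end{lemma}

\begin{proof}
The definitions and Lemma \ref{lem:u} are valid for all $n\ge2$, and
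we use induction on $n$.
Let $U$ be the span of $\ev_2,\ldots,\ev_{\ol{2}}$, and $A_0$ the corresponding
central block of $A$. We have
\[
A\ev_1=u,\qquad Aw=A_0w+(\tp v\,w)\ev_{\ol{1}}\quad(w\in U),\qquad
A\ev_{\ol{1}}=u_1^{-1}\ev_{\ol{1}}.
\]
As $u$ is isotropic, it is enough to show that $A_0$ is orthogonal and that
$\pair{u}{Aw}=u_1\tp v\,w+\pair{u}{A_0w}$ vanishes on $U$.
For $n=2$ we have $A_0=\mathrm{diag}(x_2,1/x_2)$, and the two summands are
$\pm x_1(x_2w_2+w_3)$.
For $n\ge3$ the block $A_0$ equals $A(x_2,\ldots,\xb_2)$, so it is orthogonal.
The $U$-component of $u$ is $x_1(E+A_0)\ev_2$, and
$\tp v\,w=\xb_1((E+A_0)w)_{\ol{2}}$. Hence
\[
\pair{u}{Aw}=-x_1\pair{\ev_2}{(E+A_0)w}+x_1\pair{(E+A_0)\ev_2}{A_0w}=0.\qedhere
\]
\end{proof}

Let $Y\mapsto Y^\dagger$ be the anti-automorphism
$(Y^\dagger)_{ij}=Y_{j^\dagger i^\dagger}$ of the matrix algebra. Put
$J=zE_{1\ol{1}}+z^{-1}E_{\ol{1}1}+\sum_{j=2}^{2n-1}E_{jj}$, so that $J^2=E$.

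\begin{lemma}\label{lem:sym}
$M(x^\dagger,z)=M(x,z)^\dagger$ and $M(x^\sigma,z)=JM(x,z)J$.
\end{lemma}

\begin{proof}
The first relation holds for each of $A$, $H$ and $u\,\tp v$ by definition.
For the second, write the $U$-components of $u,v$ as $x_1\hat u,\xb_1\hat v$.
Then $\hat u,\hat v,A_0$ do not involve $x_1,\xb_1$, and the claim is
visible from
\[
M(x,z)=\begin{pmatrix}
x_1/\xb_1&zx_1\tp\hat v&z^2\ell\\
x_1\hat u&(1-\ell z)A_0+zx_1\xb_1\hat u\,\tp\hat v&z\xb_1\hat u\\
\ell&\xb_1\tp\hat v&\xb_1/x_1
\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Products of $M(x,z)$}
Let $a\ot b$ denote the matrix of the map $w\mapsto\pair{b}{w}a$.
For isotropic vectors $a,b$ set
\[
L(a,b)=(1-z\pair{a}{b})(E-z\,a\ot b)+z\,b\ot a.
\]
We have $(u\ot\ev_1)A=u\,\tp v$, and $(\ev_1\ot u)A=H$ by Lemma \ref{lem:orth}.
So (\ref{eq:M}) becomes
\begin{equation}\label{eq:LA}
M(x,z)=L(\ev_1,A(x)\ev_1)\,A(x).
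\end{equation}
Any orthogonal matrix $g$ satisfies $gL(a,b)=L(ga,gb)g$.
In terms of the triangle (\ref{eq:triangle}) we thus obtain
\begin{equation}\label{eq:LLAA}
M(x,z)M(y,z)=L(p_0,p_1)L(p_1,p_2)\,A(x)A(y).
\end{equation}
Note that $\pair{p_0}{p_1}=\ell(x)$ and $\pair{p_1}{p_2}=\ell(y)$.

\begin{lemma}\label{lem:recut}
Let $p_0,p_1,p_2$ be any isotropic vectors with $V=\pair{p_0}{p_2}\ne0$, and put
$\ell=\pair{p_0}{p_1}$, $k=\pair{p_1}{p_2}$.
Then the vector $p_1'$ in (\ref{eq:recut}) is isotropic,
$\pair{p_0}{p_1'}=k$, $\pair{p_1'}{p_2}=\ell$, and
\[
L(p_0,p_1)L(p_1,p_2)=L(p_0,p_1')L(p_1',p_2).
\]
\end{lemma}

\begin{proof}
Put $d=p_0-p_2$. Since $\pair{d}{d}=-2V$, the matrix $r=E+V^{-1}d\ot d$
is an orthogonal reflection. It exchanges $p_0$ with $p_2$ and
sends $p_1$ to $p_1'$. This proves the first three claims.

Put $s=1-\ell z$ and $t=1-kz$. We multiply out, using
$(a\ot b)(a'\ot b')=\pair{b}{a'}\,a\ot b'$.
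The coefficients of $p_0\ot p_1$ and $p_1\ot p_2$ are
$-zs(t+kz)=-zs$ and $-zt(s+\ell z)=-zt$, and we get
\begin{equation}\label{eq:LL}
L(p_0,p_1)L(p_1,p_2)=stE+zt\,p_1\ot d-zs\,d\ot p_1+z^2V\,p_1\ot p_1.
\end{equation}
The right hand side equals
\[
st\,r+V^{-1}(zVp_1-sd)\ot(zVp_1+td).
\]
Since $zVp_1'=zVp_1+(t-s)d$, neither bracket changes when
$(p_1,s,t)$ is replaced by $(p_1',t,s)$.
\end{proof}

\begin{lemma}\label{lem:top}
The coefficient of $z^2$ in $M(x,z)M(y,z)$ is $\ell(x)\ell(y)$ times
an upper unitriangular matrix.
\end{lemma}

\begin{proof}
By (\ref{eq:M}) and (\ref{eq:K}), $M(x,z)=A(x)+zB(x)+z^2\ell(x)H$ with
$B(x)\in\ell(x)K+\nil$. The coefficient in question is
$\ell(x)HA(y)+B(x)B(y)+\ell(y)A(x)H$. Modulo $\nil$ it equals
$\ell(x)\ell(y)(E_{11}+K^2+E_{\ol{1}\,\ol{1}})=\ell(x)\ell(y)E$.
\end{proof}

The next statement and its argument are those of \cite[Theorem 3.13]{KOTY1}.

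\begin{prop}\label{pr:unique}
Elements $x^1,\ldots,x^m\in\B$ with prescribed, pairwise distinct levels
are determined by the product $M(x^1,z)\cdots M(x^m,z)$.
\end{prop}

\begin{proof}
Formula (\ref{eq:LL}) does not require $V\neq0$, and for $p_2=p_0$ it reads
$L(p_0,p_1)L(p_1,p_0)=s^2E$.
By (\ref{eq:LA}), $M(x,z)$ is therefore invertible for $z\ne1/\ell(x)$.
At $z=1/\ell(x)$ its image is the line $\K u(x)$, by (\ref{eq:M}).
Hence the product at $z=1/\ell(x^1)$ has image $\K u(x^1)$.
The last entry of $u(x^1)$ is the prescribed level, so $u(x^1)$ is determined,
and so is $x^1$ by Lemma \ref{lem:u}. Now cancel $M(x^1,z)$ and repeat.
\end{proof}

\subsection{Action of $e_i^c$}
This subsection is needed only for part (c) of Theorem \ref{th:main}.
Put $\Pi_i=\{(i,i+1),(\ol{i+1},\ol{i})\}$ for $1\le i\le n-1$,
$\Pi_n=\{(n-1,\ol{n}),(n,\ol{n-1})\}$, and
$G_i(a)=E+a\sum_{(\alpha,\beta)\in\Pi_i}E_{\alpha\beta}$.

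\begin{prop}[cf.\ {\cite[Theorems 3.11, 3.12]{KOTY1}}]\label{pr:G}
Let $1\le i\le n$ and $(\alpha,\beta)\in\Pi_i$.
Let $N(z)$ be either $M(x,z)$ or $M(x,z)M(y,z)$, and evaluate
$\veps_i,\vphi_i$ at $x$ or at $(x,y)$ accordingly. Then
\begin{equation}\label{eq:eps}
\veps_i=N(0)_{\beta\alpha}/N(0)_{\alpha\alpha},\qquad
\vphi_i=N(0)_{\beta\alpha}/N(0)_{\beta\beta},
\end{equation}
and $e_i^c$ changes $N(z)$ into $GN(z)G'$, where
$G=G_i\bigl(\frac{c-1}{\veps_i}\bigr)$ and
$G'=G_i\bigl(\frac{c^{-1}-1}{\vphi_i}\bigr)$.
\end{prop}

\begin{proof}
Arrange the indices in increasing order, but with $n$ and $\ol{n}$
interchanged if $i=n$. This order refines $\prec$, so every $A(x)$ remains
lower triangular, and each pair in $\Pi_i$ labels a $2$ by $2$ diagonal block.

First let $N(z)=M(x,z)$, $A=A(x)$ and $\tilde x=e_i^c(x)$.
The definition of $A$ gives (\ref{eq:eps}).
It follows that
\[
(GAG')_{\alpha\beta}=\frac{A_{\beta\alpha}}{\veps_i\vphi_i}
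\bigl((c-1)+(c^{-1}-1)+(c-1)(c^{-1}-1)\bigr)=0,
\]
so $GAG'$ is lower triangular.
Next, $e_i^c$ changes only the two entries $u_\alpha$ of $u$.
Their increments are $(c-1)x_1\cdots x_i/\xb_i$ and $(\xi-1)u_{\ol{i+1}}$
if $i\le n-2$, and $(c-1)x_1\cdots x_{n-1}/\xb_{n-1}$ and $(c-1)u_\alpha$
otherwise. Each of these equals $(c-1)u_\beta/\veps_i$, so $u(\tilde x)=Gu$.
The reversal $\dagger$ exchanges $u$ with $v$, $\veps_i$ with $\vphi_i$,
$c$ with $c^{-1}$, and the labels $i=n-1$ and $i=n$.
Hence also $\tp v(\tilde x)=\tp v\,G'$.
Multiply (\ref{eq:K}) by $G,G'\in E+\nil$ and compare with (\ref{eq:K})
for $\tilde x$. This shows that the lower triangular matrix
$GAG'-A(\tilde x)$ lies in $\nil$, so it vanishes.
Since $GHG'=H$, formula (\ref{eq:M}) gives $M(\tilde x,z)=GM(x,z)G'$.

For two factors, (\ref{eq:eps}) follows by multiplying the $2$ by $2$ blocks.
The rest follows from the case of one factor, since $G_i(a)G_i(-a)=E$ and
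\[
\frac{c_1-1}{\veps_i(x)}=\frac{c-1}{\veps_i(x,y)},\qquad
\frac{c_1^{-1}-1}{\vphi_i(x)}=-\frac{c_2-1}{\veps_i(y)},\qquad
\frac{c_2^{-1}-1}{\vphi_i(y)}=\frac{c^{-1}-1}{\vphi_i(x,y)}.\qedhere
\]
\end{proof}

\section{Tropical $R$}\label{sec:R}

\subsection{Statement and basic properties}
Let the coordinates of $x$ and $y$ be independent variables, and let
$\K=\mathbb{Q}(x,y)$. Write $\ell=\ell(x)$, $k=\ell(y)$ and $\delta=\ell-k$,
so that $\delta^*=-\delta$.
As in \cite{KOTY1}, put $V_0=(A(x)A(y))_{\ol{1}1}=\tp v(x)u(y)$ and
\begin{equation}\label{eq:VW}
\begin{aligned}
V_i&=\frac{\yb_i}{\xb_i}V_{i-1}+\delta\Bigl(1+\frac{\yb_i}{x_i}\Bigr),&
W_i&=V_iV_i^*+\delta(V_i-V_i^*),\\
V_{n-1}&=\frac{\yb_{n-1}}{\xb_{n-1}}V_{n-2}
+\delta\Bigl(\frac1{y_n}+\frac{\yb_{n-1}}{x_{n-1}}\Bigr),\quad&
W_{n-1}&=V_{n-1}V_{n-1}^*,
\end{aligned}
\end{equation}
where $1\le i\le n-2$.
A quotient of two nonzero polynomials with nonnegative coefficients is
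said to be \emph{subtraction-free}.
The following comprises Theorem 4.1 of \cite{KOTY1}, the explicit form in
Definition 4.9 there, and Propositions 4.5--4.8 there.

\begin{theorem}\label{th:main}
{\rm(a)} The system (\ref{eq:main}) has exactly one solution
$(x',y')=R(x,y)$, namely
\begin{equation}\label{eq:R}
\begin{aligned}
x_1'&=y_1\frac{V_0^\sigma}{V_1},&
\yb_1'&=\xb_1\frac{V_0^\sigma}{V_1^*},\\
x_i'&=y_i\frac{V_{i-1}W_i}{V_iW_{i-1}},\qquad&
\yb_i'&=\xb_i\frac{V_{i-1}^*W_i}{V_i^*W_{i-1}}\qquad&&(2\le i\le n-1),\\
x_n'&=y_n\frac{V_{n-1}}{V_{n-1}^*},&
y_n'&=x_n\frac{V_{n-1}^*}{V_{n-1}},\\
\xb_i'&=\yb_i\frac{V_{i-1}}{V_i},&
y_i'&=x_i\frac{V_{i-1}^*}{V_i^*}&&(1\le i\le n-1).
\end{aligned}
\end{equation}
The functions $V_0^\sigma,V_i,V_i^*,W_i$, and hence the map $R$,
are subtraction-free.

{\rm(b)} $R$ is birational, $R^2=\mathrm{id}$, and
$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ on $\B\times\B\times\B$,
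where $R_{12}=R\times\mathrm{id}$ and $R_{23}=\mathrm{id}\times R$.

{\rm(c)} For $0\le i\le n$, the map $R$ preserves $\veps_i$ and $\vphi_i$
and commutes with $e_i^c$.
\end{theorem}

The entries of $M(x,z)$ are Laurent polynomials.
So by (a), formula (\ref{eq:R}) solves (\ref{eq:main}) at every point where
$V_0^\sigma,V_i,V_i^*,W_i$ are nonzero, in particular at every positive real point.
If moreover $\ell\ne k$ at that point, there is no other solution,
by Proposition \ref{pr:unique}. We first use this to deduce the last two parts.

\begin{proof}[Proof of (b) and (c), assuming (a)]
All the maps involved preserve positivity. It suffices to argue at
positive points with distinct levels and with $c>0$, since these are Zariski dense.
The two sides of either identity in (b) produce the same sequence of levels
and the same product of matrices. They agree by Proposition \ref{pr:unique}.

Let $1\le i\le n$. By Proposition \ref{pr:G}, the matrix $M(x,z)M(y,z)$
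determines $\veps_i(x,y)$, $\vphi_i(x,y)$ and the product of matrices attached
to $e_i^c(x,y)$. So $R$ preserves $\veps_i$ and $\vphi_i$, and
$e_i^c(R(x,y))$ solves (\ref{eq:main}) for the input $e_i^c(x,y)$.
Uniqueness gives $e_i^cR=Re_i^c$.
In the same way Lemma \ref{lem:sym} shows that $R$ commutes with $\sigma$,
and this carries the case $i=1$ to $i=0$.
\end{proof}

\subsection{Existence}\label{subsec:exist}
Take the triangle (\ref{eq:triangle}). The function $\pair{p_0}{p_2}=V_0$ is
a nonzero Laurent polynomial with nonnegative coefficients, so
Lemma \ref{lem:recut} applies.

\begin{prop}\label{pr:exist}
There are $x',y'\in\B$ with $u(x')=p_1'$ and $u(y')=A(x')^{-1}p_2$.
They solve (\ref{eq:main}).
\end{prop}

\begin{proof}
Consider the point $x=y=(1,\ldots,1)$. There $\delta=0$ and $V_0>0$, so
$p_1'$ is regular and takes the admissible value $u(1,\ldots,1)$.
Hence the isotropic vector $p_1'$ is admissible over $\K$, and
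Lemma \ref{lem:u} provides $x'$. By (\ref{eq:inverse}), $x'$ takes the
value $(1,\ldots,1)$ at our point. So the isotropic vector $A(x')^{-1}p_2$
also takes the value $u(1,\ldots,1)$, and $y'$ exists for the same reason.

The triangle of $(x',y')$ is $p_0p_1'p_2$.
By Lemma \ref{lem:recut} and (\ref{eq:LLAA}), we have
$\ell(x')=k$, $\ell(y')=\ell$ and
\[
M(x',z)M(y',z)=M(x,z)M(y,z)\,g,\qquad g=(A(x)A(y))^{-1}A(x')A(y').
\]
The matrix $g$ is lower triangular and independent of $z$.
Comparing the coefficients of $z^2$, we see from Lemma \ref{lem:top} that
$g$ is also upper unitriangular. Thus $g=E$.
\end{proof}

Together with Proposition \ref{pr:unique}, this proves the existence and the
uniqueness in Theorem \ref{th:main} (a).

\subsection{Explicit form}
It remains to compute the vector
\begin{equation}\label{eq:w}
w=V_0\,u(x')=V_0\,u(x)-\delta(p_2-p_0),\qquad p_2=A(x)u(y),
\end{equation}
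and to apply (\ref{eq:inverse}). We begin by solving the recursion for $V_i$.

Write $V_0=\sum_{j=1}^{2n}h_j$ with $h_j=v_j(x)u_j(y)$.
Then $h_j^*=h_{j^\dagger}$, so $V_0^*=V_0$.
With $\lambda_i=(y_1\cdots y_i)/(x_1\cdots x_i)$ and $\lambda_0=1$ we have
\[
h_1=\ell\lambda_1\frac{x_1}{\yb_1},\qquad
h_i=\ell\lambda_{i-1}+\ell\lambda_i\frac{x_i}{\yb_i}\quad(2\le i\le n-1),\qquad
h_{\ol{n}}=\frac{\ell\lambda_{n-1}}{x_n}.
\]
Set $S_0=0$ and
\[
S_i=h_1+\cdots+h_i+\ell\lambda_i\quad(1\le i\le n-2),\qquad
S_{n-1}=h_1+\cdots+h_{n-1}+h_{\ol{n}}.
\]
After applying $*$, the recursion in (\ref{eq:VW}) reads
$\ell\lambda_iV_i^*=\ell\lambda_{i-1}V_{i-1}^*-\delta(S_i-S_{i-1})$.
Summing it, and then applying $*$ once more, we find for $0\le i\le n-1$
\begin{equation}\label{eq:VS}
\ell\lambda_iV_i^*=\ell V_0-\delta S_i,\qquad
k\lambda_i^*V_i=\ell V_0-\delta(V_0-S_i^*).
\end{equation}

The identities (\ref{eq:Wpos}) and (\ref{eq:WZ}) in the next two proofs are
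Lemmas 4.14 and 4.13 of \cite{KOTY1}, and alternating sums like our $q_i$
occur in Lemma 4.22 there.

\begin{lemma}\label{lem:pos}
The functions $V_0^\sigma,V_i,V_i^*,W_i$ are subtraction-free.
\end{lemma}

\begin{proof}
Each $S_i$ is a sum of some of the monomials of $V_0$, and
$\ell\lambda_iV_i^*=kS_i+\ell(V_0-S_i)$.
This settles $V_i^*$, and with it $V_i$, $V_0^\sigma$ and $W_{n-1}$.
For $1\le i\le n-2$ put $\kappa=1/x_i+1/\yb_i$. By (\ref{eq:VW}),
\begin{equation}\label{eq:Wpos}
V_i\frac{V_{i-1}^*}{y_i}+V_i^*\frac{V_{i-1}}{\xb_i}
=V_i\Bigl(\frac{V_i^*}{x_i}+\delta\kappa\Bigr)
+V_i^*\Bigl(\frac{V_i}{\yb_i}-\delta\kappa\Bigr)=\kappa W_i,
\end{equation}
which settles $W_i$.
\end{proof}

\begin{lemma}\label{lem:w}
For $1\le i\le n-1$ we have
\begin{gather}
w_{\ol{i}}=V_{i-1}u_{\ol{i}}(y),\qquad
w_n=V_{n-1}u_n(y),\qquad
w_{\ol{n}}=V_{n-1}^*u_{\ol{n}}(y),\label{eq:w1}\\
q_i(w)=W_i\,q_i(u(y)),\qquad w_1=V_0^\sigma u_1(y).\label{eq:w2}
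\end{gather}
\end{lemma}

\begin{proof}
The definition of $A(x)$ gives
\begin{equation}\label{eq:p2}
(p_2)_j=\frac{u_j(x)}{\ell}\sum_{m\prec j}h_m+A(x)_{jj}u_j(y).
\end{equation}
Let $j=\ol{i},\,n,\,\ol{n}$ in turn. Then $\ell u_j(y)/u_j(x)$ equals
$k\lambda_{i-1}^*$, $k\lambda_{n-1}^*$, $\ell\lambda_{n-1}$, respectively.
By (\ref{eq:p2}) and (\ref{eq:diag}), $\ell(p_2)_j/u_j(x)$ equals
$V_0-S_{i-1}^*$, $V_0-S_{n-1}^*$, $S_{n-1}$, respectively.
Substituting into (\ref{eq:w}) and using (\ref{eq:VS}), we get (\ref{eq:w1}).
Since $w$ and $u(y)$ are isotropic, the formula for
$q_{n-1}(w)=w_nw_{\ol{n}}$ follows.

Now let $1\le i\le n-2$ and $\gamma_i=x_iy_i/(\xb_i\yb_i)$.
Formula (\ref{eq:p2}) gives
\[
(p_2-p_0)_i=\frac{u_i(x)}{\ell}S_{i-1}+y_1\cdots y_{i-1}(\gamma_i-1).
\]
By (\ref{eq:w}) and (\ref{eq:VS}), this means that
\[
w_1=Z_1,\qquad w_i=y_1\cdots y_{i-1}(Z_i+V_{i-1}^*)\quad(i\ge2),\qquad
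Z_i:=\frac{x_i}{\xb_i}V_{i-1}^*+\delta(1-\gamma_i).
\]
On the other hand, (\ref{eq:VW}) gives
\[
W_i-\delta^2=(V_i-\delta)(V_i^*+\delta)
=x_i\yb_i\Bigl(\frac{V_{i-1}}{\xb_i}+\frac{\delta}{x_i}\Bigr)
\Bigl(\frac{V_{i-1}^*}{y_i}-\frac{\delta}{\yb_i}\Bigr),
\]
that is,
\begin{equation}\label{eq:WZ}
\frac{y_i}{\yb_i}W_i+\delta(V_{i-1}-V_{i-1}^*)=V_{i-1}Z_i.
\end{equation}
For $i=1$ the second term vanishes. For $i\ge2$ we add $V_{i-1}V_{i-1}^*$
to both sides, which turns that term into $W_{i-1}$.
Multiplying by $y_1\cdots y_{i-1}u_{\ol{i}}(y)$ and using
(\ref{eq:q}) and (\ref{eq:w1}), we obtain
\[
W_1q_1(u(y))=w_1w_{\ol{1}},\qquad
W_iq_i(u(y))+W_{i-1}q_{i-1}(u(y))=w_iw_{\ol{i}}\quad(i\ge2).
\]
This is the recursion that defines $q_i(w)$.

Finally, $\sigma$ multiplies each of $h_2,\ldots,h_{\ol{2}}$ by
$\mu=x_1\yb_1/(\xb_1y_1)$, while $h_1=\ell y_1/\yb_1$ and
$h_{\ol{1}}=k\xb_1/x_1$. Hence
$V_0^\sigma=\mu V_0+\delta(\yb_1/y_1-x_1/\xb_1)=Z_1\yb_1/y_1$.
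\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (a)]
After section \ref{subsec:exist} and Lemma \ref{lem:pos}, only
(\ref{eq:R}) is left.
Apply (\ref{eq:inverse}) to $u(x')=w/V_0$ and to $u(y)$, and take ratios.
By Lemma \ref{lem:w} the result is the left column of (\ref{eq:R}).

Applying $\dagger$ (Lemma \ref{lem:sym}) to (\ref{eq:main}), and
separately applying $*$, we get
\[
M((y')^\dagger,z)M((x')^\dagger,z)=M(y^\dagger,z)M(x^\dagger,z)
=M((x')^*,z)M((y')^*,z),
\]
where $*$ acts on each coordinate. The two outer products both have the
levels $(\ell,k)$, so $(y')^\dagger=(x')^*$ by Proposition \ref{pr:unique}.
Since $*$ fixes $V_0^\sigma$ and every $W_i$, this is the right column of
(\ref{eq:R}).
\end{proof}

\appendix
\section{The original definition of $M(x,z)$}\label{sec:app}

Put $s=1-\ell z$ and $\rho_j=v_{\ol{j+1}}/v_{\ol{j}}$.
In \cite[section 3.1]{KOTY1} the columns $m_1,\ldots,m_{2n}$ of $M(x,z)$
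are defined by relations which, in our notation, are
\begin{gather*}
m_1=u,\qquad
m_{\ol{1}}=zv_{\ol{1}}u+s(v_{\ol{1}}\ev_{\ol{1}}-z\ev_1),\qquad
m_{\ol{2}}=zv_{\ol{2}}u+s\Bigl(v_{\ol{2}}\ev_{\ol{1}}
+\frac{\xb_2}{x_2}\ev_{\ol{2}}\Bigr)
\end{gather*}
and
\begin{align*}
m_{j+1}-m_j/x_j&=-s(\ev_j/\xb_j+\ev_{j+1})&&(1\le j\le n-2),\\
m_n-m_{n-1}/x_{n-1}&=-s(\ev_{n-1}/\xb_{n-1}+\ev_{\ol{n}}),\\
m_{\ol{n}}-m_{n-1}/(x_{n-1}x_n)&=-s(\ev_{n-1}/(\xb_{n-1}x_n)+\ev_n),\\
m_{\ol{j+1}}-\rho_jm_{\ol{j}}&=
s(\rho_j\ev_{\ol{j}}+(\xb_{j+1}/x_{j+1})\ev_{\ol{j+1}})&&(2\le j\le n-2).
\end{align*}
The first three are read off directly from (\ref{eq:M}).
In the other four, the left hand side has the form
$m_\beta-(v_\beta/v_\alpha)m_\alpha$ with $\alpha,\beta\ne\ol{1}$.
For the matrix (\ref{eq:M}) the terms $H$ and $u\,\tp v$ contribute nothing to it,
so its $i$-th entry is $s(A_{i\beta}-(v_\beta/v_\alpha)A_{i\alpha})$.
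This vanishes if the two entries of $A$ are both zero, or both equal to
those of $u\,\tp v/\ell$. In each case two rows remain, and
(\ref{eq:diag}) gives the stated values there.
So (\ref{eq:M}) is the matrix of \cite{KOTY1}; compare Corollary 3.5 of that paper.

\end{document}
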